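\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Keep}{\operatorname{Keep}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\D}{\mathrel{D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\lift}{{\Uparrow}}
\newcommand{\alert}[1]{\textbf{#1}}

\begin{document}

\title[Finite join-semidistributive lattices of varieties]{Finite join-semidistributive lattices of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The Birkhoff--Maltsev problem asks which lattices occur as the lattice of subvarieties of a variety. We solve its finite case for congruence meet-semidistributive varieties. The lattices that occur are exactly the finite join-semidistributive lattices admitting a stratification, and this can be tested in polynomial time. A stratification is necessary for arbitrary varieties too. We also show that every finite lattice of quasivarieties is a lattice of varieties, and that every finite meet-semidistributive lattice is the congruence lattice of a semilattice with operators.
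\end{abstract}

\maketitle

\section{Introduction}
This paper determines which finite join-semidistributive lattices are \alert{subvariety lattices}, i.e., are isomorphic to the lattice of all subvarieties of some variety of algebras.

Birkhoff~\cite{Birkhoff} and Maltsev~\cite{Maltsev} asked for a description of subvariety lattices, or of their duals, the lattices of equational theories. The problem is still open (see~\cite{BS}), and the published results leave a wide gap even for finite lattices.
\begin{itemize}
\item The classical obstruction is Lampe's zipper condition~\cite{Lampe86}. It is a weakening of semidistributivity, so it excludes no finite join-semidistributive lattice.
\item The known constructions reach special families, such as the one that Je\v{z}ek, Pudl\'ak, and T\r{u}ma~\cite{JPT} obtain from distributive lattices by parallel joins, using semilattices with operators.
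\end{itemize}
We close this gap for join-semidistributive lattices. This settles the finite problem for semilattices with operators and, more generally, for congruence meet-semidistributive varieties. For the remaining finite lattices we only obtain a necessary condition.

We write terms and substitution using the notion of De Bruijn monad, due to Hirschowitz, Hirschowitz, Lafont, and Maggesi~\cite{HHLM}. Their idea is to keep all terms in one set, over one infinite context of numbered variables, and to handle a distinguished variable by lifting assignments. Each term is two things at once: an element, which a theory may identify with other elements, and an operation in the variable $0$, which acts on theories. Comparing these two roles produces our obstruction. In the opposite direction, we build varieties by repeatedly turning a whole free algebra into constants.

\subsection{Overview}
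Let $K$ be a finite lattice and $J$ its set of join-irreducible elements. Each $j\in J$ has a unique lower cover $j_*$. The usual \alert{dependency} relation on $J$ is defined by
\[
j\D h \quad\text{iff}\quad j\neq h \text{ and, for some } x\in K,\quad j\le h\vee x \text{ and } j\not\le h_*\vee x.
\]

\begin{defi}\label{def:strat}
A \alert{ranking} of $K$ is a map $r\colon J\to\N$ such that $j\D h$ implies $r(h)\le r(j)$. Its \alert{levels} are the non-empty sets $r^{-1}(n)$. A \alert{stratification} is a ranking such that each level $r^{-1}(n)$ has a lower bound $g\in J$ with $r(g)\le n$.
\end{defi}

Recall that a lattice is \alert{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$. Meet-semidistributivity is the dual property.

\begin{thm}\label{thm:main}
For any finite lattice $K$, the following are equivalent:
\begin{enumerate}
\item\label{it:any} $K$ is join-semidistributive and is a subvariety lattice;
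\item\label{it:sd} $K$ is the subvariety lattice of a congruence meet-semidistributive variety;
\item\label{it:slo} $K$ is the subvariety lattice of a variety of semilattices with operators;
\item\label{it:strat} $K$ is join-semidistributive and admits a stratification.
\end{enumerate}
These conditions are decidable in time polynomial in the size of $K$.
\end{thm}

The proof has three parts, each of which says more than the theorem needs.
\begin{itemize}
\item Every finite subvariety lattice admits a stratification (Theorem~\ref{thm:necessity}). No semidistributivity is assumed here.
\item Every finite join-semidistributive lattice is dual to the congruence lattice of a semilattice with operators. A stratification allows us to make this semilattice bounded (Theorem~\ref{thm:trees}).
\item The congruence lattice of any bounded semilattice with operators, of any cardinality, is a lattice of equational theories (Theorem~\ref{thm:theories}).
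\end{itemize}
As an application, we relate the problem to its twin for quasivarieties: every finite lattice of subquasivarieties is a subvariety lattice (Corollary~\ref{cor:quasi}).

\subsection{Plan of the paper}
In~\S\ref{s:db}, we recall De Bruijn monads and let terms act on theories. In~\S\ref{s:strat}, we give examples of stratifications and prove that they are necessary. We construct semilattices with operators in~\S\ref{s:trees}, and turn them into varieties in~\S\ref{s:theories}. In~\S\ref{s:main}, we assemble the proof of Theorem~\ref{thm:main} and treat quasivarieties. We conclude in~\S\ref{s:conclusion}.

\subsection{Related work}
\paragraph{Lattices of equational theories}
One-sorted presentations of equational theories go back to Neumann's $\aleph_0$-clones~\cite{Neumann}, which are essentially De Bruijn monads. Newrly~\cite{Newrly}, Nurakunov~\cite{Nurakunov}, and Bucciarelli and Salibra~\cite{BS} describe lattices of equational theories as congruence lattices of particular algebras. These descriptions do not tell us whether a given lattice occurs.

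The idea of extracting lattice properties from substitution, seen as a binary operation with a left unit and a left zero, is that of Lampe's work~\cite{Lampe86,Lampe91}; see also Ern\'e~\cite{Erne}. Our argument in~\S\ref{s:strat} starts from the same operation, but also uses the way substitutions compose.

The closest predecessor of our positive result is~\cite{JPT}. We owe to it the plan of obtaining a lattice of theories from the congruences of a semilattice with operators. Theorem~\ref{thm:theories} shows that this plan succeeds for every bounded one.

\paragraph{Congruences of semilattices}
Congruence lattices of semilattices are meet-semi\-dis\-trib\-u\-tive~\cite{Papert}. Conversely, by work of Adaricheva, Gorbunov, and Tumanov~\cite{AGT}, every finite meet-semidistributive lattice embeds into one. We borrow from that line of work the use of trees built from join-covers. Theorem~\ref{thm:trees} improves the embedding to an isomorphism, once operators are allowed. Infinite semilattices cannot be avoided: Freese, Kearnes, and Nation~\cite{FKN} show that finite ones only yield upper bounded lattices.

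Adaricheva and Nation~\cite{AN} represent lattices of quasi-equational theories by semilattices with operators. Their operators preserve the neutral element, while ours need not.

\subsection{General notation}
A \alert{semilattice with operators} $(P,F)$ is a meet-semilattice $P$ with a family $F$ of maps $P\to P$ preserving binary meets. It is \alert{bounded} if $P$ has a least element $0$ and a greatest element $1$; the operators may move both. In a variety of semilattices with operators, we allow constants.

A \alert{cover} of $j\in J$ is a set $C\subseteq K$ with $j\le\bigvee C$. It is \alert{non-trivial} if no member of $C$ is above $j$. It \alert{refines} $C'$ if each member of $C$ is below some member of $C'$. A \alert{minimal cover} of $j$ is a non-trivial cover $C$ which is contained in every cover of $j$ refining it. We use three standard facts about finite lattices~\cite[Chapter~II]{FJN}: minimal covers are subsets of $J$; every non-trivial cover is refined by a minimal one; and $j\D h$ iff $h$ belongs to a minimal cover of $j$.

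\section{De Bruijn monads and equational theories}\label{s:db}
In this section, we present equational theories as congruences on a De Bruijn monad. We then associate to each term an endomorphism of the join-semilattice of theories.

\subsection{Theories as congruences}
\begin{defi}[\cite{HHLM}]
A \alert{De Bruijn monad} is a set $X$ with a map $v\colon\N\to X$ and an operation $x[\sigma]$, for $x\in X$ and $\sigma\colon\N\to X$, satisfying
\[
x[\sigma][\tau]=x[\sigma[\tau]],\qquad v(n)[\sigma]=\sigma(n),\qquad x[v]=x,
\]
where $\sigma[\tau](n)=\sigma(n)[\tau]$.
\end{defi}

\begin{nota}
We write $x\cdot\sigma$ for the assignment $0\mapsto x$, $n+1\mapsto\sigma(n)$. We put $\up(n)=v(n+1)$, $\lift\sigma=v(0)\cdot\sigma[\up]$, and $t\circ s=t[s\cdot\up]$. The axioms give
\begin{equation}\label{eq:db}
(t\circ s)[x\cdot\tau]=t[s[x\cdot\tau]\cdot\tau]
\qquad\text{and}\qquad
t[\lift\sigma][x\cdot\tau]=t[x\cdot\sigma[\tau]].
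\end{equation}
\end{nota}

Fix a variety $\V$, of any signature. Its terms in the variables $v(0),v(1),\dots$, taken modulo its identities, form a De Bruijn monad $X$. A \alert{congruence} on $X$ is an equivalence relation which is stable under all maps $x\mapsto x[\sigma]$ and $x\mapsto c[x\cdot\tau]$.

Since a term has finitely many variables, these are exactly the fully invariant congruences of the free algebra $X$. They therefore form the lattice $L$ of equational theories extending that of $\V$, which is dual to the subvariety lattice of $\V$. We write $\subseteq$, $\cap$, and $\sqcup$ for the order, meet, and join of $L$. A join is the transitive closure of a union.

\subsection{The action of terms on theories}
\begin{defi}
For $t\in X$ and $\varphi\in L$, let $f_t(\varphi)$ be the congruence generated by all pairs $(t[x\cdot\sigma],t[y\cdot\sigma])$ with $x\mathrel\varphi y$ and $\sigma\colon\N\to X$.
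\end{defi}

\begin{lem}\label{lem:action}
Each $f_t$ preserves finite joins and satisfies $f_t(\varphi)\subseteq\varphi$. The map $f_{v(0)}$ is the identity, and $f_{v(1)}$ is constant at the least congruence. If $t\mathrel\theta s$, then $f_t(\varphi)\sqcup\theta=f_s(\varphi)\sqcup\theta$.
\end{lem}
\begin{proof}
The map $x\mapsto t[x\cdot\sigma]$ sends a chain of $\varphi$- and $\psi$-steps to a chain of $f_t(\varphi)$- and $f_t(\psi)$-steps, so joins are preserved. If $t\mathrel\theta s$, then $t[x\cdot\sigma]\mathrel\theta s[x\cdot\sigma]$, which gives the last claim. The other claims are immediate.
\end{proof}

Lifting lets us compute the composite of two such maps.

\begin{lem}\label{lem:compose}
Fix $t\in X$, and let $W$ be the set of all maps
\[
w(z)=t[\lift\sigma]\circ(c\circ z[\lift\tau]),\qquad c\in X,\quad \sigma,\tau\colon\N\to X.
\]
\begin{enumerate}
\item For all $a\in X$ and $\varphi\in L$, we have $f_t(f_a(\varphi))=\bigsqcup_{w\in W}f_{w(a)}(\varphi)$.
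\item If $a\mathrel\varphi b$ and $w\in W$, then $f_t(\varphi)$ relates $w(a)$ to $w(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:db}, we have
\begin{equation}\label{eq:w}
w(a)[x\cdot\rho]=t\bigl[c[a[x\cdot\tau[\rho]]\cdot\rho]\cdot\sigma[\rho]\bigr],
\end{equation}
so $f_{w(a)}(\varphi)\subseteq f_t(f_a(\varphi))$.

For the converse, consider all pairs $(c[a[x\cdot\tau]\cdot\rho],\,c[a[y\cdot\tau]\cdot\rho])$ with $x\mathrel\varphi y$. They form a reflexive, symmetric relation, stable under substitution. It is also stable under each map $z\mapsto d[z\cdot\rho']$, because
\[
d[c[z\cdot\rho]\cdot\rho']=(d[\lift\rho']\circ c[\lift\rho])[z\cdot v].
\]
Its transitive closure is thus $f_a(\varphi)$. Hence $f_t(f_a(\varphi))$ is generated by the images of these pairs under the maps $z\mapsto t[z\cdot\sigma]$. By~\eqref{eq:w}, such an image is $(w(a)[x\cdot v],w(a)[y\cdot v])$, where $w$ is built from $\sigma$, $c[\lift\rho]$, and $\tau$. This proves~(1).

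For~(2), we have $w(z)=t[(c\circ z[\lift\tau])\cdot\sigma[\up]]$, and $z\mapsto c\circ z[\lift\tau]$ preserves $\varphi$.
\end{proof}

\section{Stratifications}\label{s:strat}
In this section, we first illustrate Definition~\ref{def:strat} and show how to test it. We then prove that every finite subvariety lattice satisfies it.

\subsection{Examples and decidability}
\begin{exa}\label{ex:lb}
If $D$ has no cycle, i.e., if $K$ is lower bounded, then $K$ has an injective ranking. This is a stratification, since each level is a singleton.
\end{exa}

\begin{exa}\label{ex:co4}
The convex subsets of the chain $1<2<3<4$ form a join-semidistributive lattice. The atoms $\{2\}$ and $\{3\}$ depend on each other, so any ranking puts them in the same level. They have no common lower bound in $J$, so there is no stratification.
\end{exa}

\begin{exa}\label{ex:cycle}
Consider the subsets of $\{a,j,j',z,z'\}$ closed under the rules
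\[
j\Rightarrow a,\qquad j'\Rightarrow a,\qquad j',z\Rightarrow j,\qquad j,z'\Rightarrow j',\qquad z,z'\Rightarrow j,j'.
\]
Identify each point with its closure. We have $j\D j'\D j$, and the levels $\{z\}$, $\{z'\}$, $\{a\}$, $\{j,j'\}$, in this order, form a stratification.

Now add points $b,w,w'$ and rules $b,w\Rightarrow a$ and $j,w'\Rightarrow b$. Then $a\D b\D j$, and $j\D j'\D j$ is still the only cycle. Thus each strongly connected component of $D$ has a non-zero meet. Nevertheless, there is no stratification. Indeed, the level of $j$ and $j'$ must have $a$ as its lower bound, so $r(a)\le r(j)\le r(b)\le r(a)$. Hence $b$ lies in that level, although $a\not\le b$.

Both lattices are join-semidistributive, because both closure systems have the anti-exchange property (see~\cite{AGT}). To check this, note that $z,z',w,w'$ are never derived. Adding $a$ to a closed set derives nothing, and adding $b$ derives at most $a$. Finally, $j$ and $j'$ derive each other only in the presence of both $z$ and $z'$, which already derive them.
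\end{exa}

\begin{prop}\label{prop:poly}
The existence of a stratification is decidable in polynomial time.
\end{prop}
\begin{proof}
Call $A\subseteq J$ closed if $j\in A$ and $j\D h$ imply $h\in A$. For closed $A$ and $g\in J$, let $A^g$ be the largest closed subset of $A\cup\{j\in J\mid j\ge g\}$. Start from $A=\emptyset$, and replace $A$ by $A^g$ as long as some $g$ satisfies $g\in A^g\neq A$. This takes polynomial time.

If we reach $J$, then ranking each element by the step at which it enters gives a stratification. Conversely, let $r$ be a stratification and let $A\ne J$ be closed. Take the least $n$ with $r^{-1}(n)\not\subseteq A$, and a lower bound $g\in J$ of this level with $r(g)\le n$. Then $A^g$ contains all elements of rank at most $n$, so the procedure does not stop at $A$.
\end{proof}

\subsection{Stratifying a subvariety lattice}
We return to the setting of~\S\ref{s:db}, and assume that $L$ is finite. We identify the subvariety lattice $K$ with $L$, equipped with the opposite order. Each $j\in J$ is thus a meet-irreducible congruence, whose upper cover in $L$ is $j_*$.

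For $t\in X$, the iterates of $f_t$ decrease, so they stabilise at an idempotent map $e_t$. This map preserves joins, and $e_t(\varphi\cap\psi)=e_t(e_t(\varphi)\cap e_t(\psi))$. Its kernel is therefore a lattice congruence of $L$, hence of $K$.

\begin{defi}
For $j\in J$, let $\Keep(j)=\{t\in X\mid e_t(j_*)\not\subseteq j\}$. Equivalently, $t\in\Keep(j)$ iff $e_t(j_*)\neq e_t(j)$.
\end{defi}

\begin{lem}\label{lem:keep}
Let $j\in J$, and let $\gamma\in L$ be minimal such that $\gamma\subseteq j_*$ and $\gamma\not\subseteq j$.
\begin{enumerate}
\item\label{it:gamma} The congruence $\gamma$ is join-irreducible in $L$, and $t\in\Keep(j)$ iff $f_t(\gamma)=\gamma$.
\item\label{it:sat} The set $\Keep(j)$ is a union of $j$-classes. It contains $v(0)$, but not $v(1)$.
\item\label{it:dep} If $j\D h$, then $\Keep(j)\subseteq\Keep(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every congruence strictly below $\gamma$ is below $j$, so $\gamma$ is join-irreducible. If $f_t(\gamma)=\gamma$, then $e_t(j_*)\supseteq\gamma$, so $t\in\Keep(j)$. Otherwise $f_t(\gamma)\subseteq j$, and then $e_t(j_*)=e_t(j)\sqcup e_t(\gamma)\subseteq j$.

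(2) Let $t$ and $s$ be related by $j$. Lemma~\ref{lem:action} and induction on $n$ give $f_t^n(\varphi)\sqcup j=f_s^n(\varphi)\sqcup j$. So $e_t(j_*)\subseteq j$ iff $e_s(j_*)\subseteq j$. The claim on variables also follows from Lemma~\ref{lem:action}.

(3) Working in $K$, choose $x$ with $j\le h\vee x$ and $j\not\le h_*\vee x$. A lattice congruence identifying $h$ with $h_*$ identifies $j=j\wedge(h\vee x)$ with $j\wedge(h_*\vee x)\le j_*$, hence with $j_*$. Apply this to the kernel of $e_t$.
\end{proof}

\begin{lem}\label{lem:bound}
For each $j\in J$, there is $g\in J$ such that $\Keep(j)\subseteq\Keep(g)$, and such that $g\le i$ in $K$ for all $i\in J$ with $\Keep(i)=\Keep(j)$.
\end{lem}
\begin{proof}
Let $\mu$ be the largest congruence for which $\Keep(j)$ is a union of classes. By Lemma~\ref{lem:keep}\eqref{it:sat}, $\mu$ is not the top of $L$, and it contains each $i$ with $\Keep(i)=\Keep(j)$. Choose an upper cover $\mu'$ of $\mu$ in $L$, and a congruence $g$ maximal such that $\mu\subseteq g$ and $\mu'\not\subseteq g$. Then $g\in J$, $\mu'\subseteq g_*$, and $\mu'\cap g=\mu$. Since $\mu\subseteq g$, the second claim holds.

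Now let $t\in\Keep(j)$. We show that
\begin{equation}\label{eq:escape}
\varphi\not\subseteq\mu\quad\text{implies}\quad f_t(\varphi)\not\subseteq\mu.
\end{equation}
If $\varphi\not\subseteq\mu$, there are $a\mathrel\varphi b$ with $a\in\Keep(j)$ and $b\notin\Keep(j)$. Take $\gamma$ as in Lemma~\ref{lem:keep}. Then $f_t(f_a(\gamma))=\gamma$. Since $\gamma$ is join-irreducible, Lemma~\ref{lem:compose} yields $w\in W$ with $f_{w(a)}(\gamma)=\gamma$. By the same lemma,
\[
f_{w(b)}(\gamma)\subseteq f_t(f_b(\gamma))\subseteq f_b(\gamma)\subsetneq\gamma.
\]
So $w(a)\in\Keep(j)$ and $w(b)\notin\Keep(j)$. These two terms are related by $f_t(\varphi)$, which proves~\eqref{eq:escape}.

Iterating~\eqref{eq:escape}, we get $e_t(\mu')\not\subseteq\mu$. As $e_t(\mu')\subseteq\mu'$ and $\mu'\cap g=\mu$, this gives $e_t(\mu')\not\subseteq g$. Hence $e_t(g_*)\not\subseteq g$, i.e., $t\in\Keep(g)$.
\end{proof}

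\begin{thm}\label{thm:necessity}
Every finite subvariety lattice admits a stratification.
\end{thm}
\begin{proof}
Choose $r\colon J\to\N$ such that $r(h)=r(j)$ iff $\Keep(h)=\Keep(j)$, and $r(h)<r(j)$ whenever $\Keep(j)\subsetneq\Keep(h)$. This is a ranking by Lemma~\ref{lem:keep}\eqref{it:dep}, and a stratification by Lemma~\ref{lem:bound}.
\end{proof}

\section{From rankings to semilattices with operators}\label{s:trees}
In this section, we fix a finite join-semidistributive lattice $K$ and a ranking $r$, and prove the following result. A ranking always exists, since $r$ may be constant.

\begin{thm}\label{thm:trees}
There is a semilattice with operators whose congruence lattice is dual to $K$. If $r$ is a stratification, then it may be chosen bounded.
\end{thm}

Its elements will be tuples of marked trees. An element $k\in K$ will correspond to the congruence which only looks at nodes with label at most $k$.

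\subsection{Marked trees}
For $i,j\in J$, write $i\preceq j$ if $i\le j$ and $r(i)\le r(j)$. This is a partial order.

\begin{defi}\hfill
\begin{itemize}
\item The \alert{groups} of $i\in J$ are its minimal covers, together with the singletons $\{h\}$ such that $h\in J$, $h>i$, and $r(h)<r(i)$. Every group is a non-empty cover of $i$.
\item For $j\in J$, let $T_j$ be the following labelled tree. The root has label $j$. A node with label $i$ has, for each group $C$ of $i$ and each $h\in C$, one child with label $h$. For each $g\prec i$, it has one further child with label $g$, called its \alert{$g$-guard}.
\end{itemize}
\end{defi}

We write $\ell(s)$ for the label of a node $s$, and identify the subtree at $s$ with $T_{\ell(s)}$. A node \alert{extends} $s$ if it is $s$ or a descendant of $s$. Ranks of labels never increase along a branch.

\begin{defi}
A \alert{marking} of $T_j$ is a set $a$ of nodes such that:
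\begin{enumerate}
\item[(M1)] every node extending a member of $a$ is in $a$;
\item[(M2)] if all children of $s$ in some group are in $a$, then $s\in a$.
\end{enumerate}
We write $a_s$ for the induced marking of the subtree at $s$. A marking is \alert{rational} if the pairs $(\ell(s),a_s)$ take finitely many values. For $k\in K$, we write $a\equiv_k b$ if $a$ and $b$ contain the same nodes with label at most $k$.
\end{defi}

Markings, and rational markings, are closed under binary intersection, which we write $\wedge$. The greatest marking $1$ consists of all nodes, and $s\in a$ iff $a_s=1$.

\begin{lem}\label{lem:descent}
Let $a$ be a marking, let $s\notin a$, and let $C\subseteq J$ be a cover of $\ell(s)$. Then some node $s'\notin a$ extending $s$ satisfies $\ell(s')\preceq h$ for some $h\in C$.
\end{lem}
\begin{proof}
We first find $s''\notin a$ extending $s$, with $\ell(s'')\le h$ for some $h\in C$. If $C$ is a trivial cover, take $s''=s$. Otherwise, some minimal cover of $\ell(s)$ refines $C$, and by (M2) one of the children of $s$ in that group is not in $a$.

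If $r(\ell(s''))\le r(h)$, take $s'=s''$. Otherwise $\{h\}$ is a group of $\ell(s'')$, and we take the corresponding child, which is not in $a$ by (M2).
\end{proof}

The next notion describes a region of unmarked nodes whose status can be read at a single label.

\begin{defi}
Let $a$ be a marking and $g\in J$. A node $s$ is \alert{$g$-good} for $a$ if $g\preceq\ell(s)$ and some node with label $g$ extending $s$ is not in $a$. Let $Z_g(a)$ be the set of $g$-good nodes whose ancestors are all $g$-good.
\end{defi}

By (M1), $Z_g(a)$ is disjoint from $a$. If $b\subseteq a$, then $Z_g(a)\subseteq Z_g(b)$. If $s\in Z_g(a)$, then the part of $Z_g(a)$ extending $s$ is $Z_g(a_s)$.

\subsection{Transferring markings}
For $i\preceq j$, we now transport markings from $T_i$ to $T_j$.

\begin{defi}
To each node $p$ of $T_j$, we assign a set $R(p)$ of nodes of $T_i$.
\begin{itemize}
\item If $p$ is the root, then $R(p)$ consists of all nodes $s$ with $\ell(s)\preceq j$.
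\item If $p'$ is a child of $p$, then $R(p')$ consists of all nodes $s'$ which extend a member of $R(p)$ and satisfy $\ell(s')\preceq\ell(p')$.
\end{itemize}
For a marking $a$ of $T_i$, let $H_{ij}(a)=\{p\mid R(p)\subseteq a\}$. We omit the indices when they are clear.
\end{defi}

\begin{lem}\label{lem:transfer}
Let $i\preceq j$, and let $a$ be a marking of $T_i$.
\begin{enumerate}
\item\label{it:hom} The set $H(a)$ is a marking. The map $H$ preserves $\wedge$, $1$, and each $\equiv_k$. If $a\neq1$, then $H(a)\ne1$.
\item\label{it:sub} We have $H(a)_p=\bigwedge_{s\in R(p)}H_{\ell(s)\ell(p)}(a_s)$. If $a$ is rational, then so is $H(a)$.
\item\label{it:Z} If $R(p)$ meets $Z_g(a)$, then $p\in Z_g(H(a))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Condition (M1) for $H(a)$ follows from (M1) for $a$. For (M2), let $p\notin H(a)$, and choose $s\in R(p)\setminus a$. Any group $C$ of $\ell(p)$ is a cover of $\ell(s)$. By Lemma~\ref{lem:descent}, some child $p'$ of $p$ in this group has $R(p')\not\subseteq a$.

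Preservation of $\wedge$ and $1$ is clear. The relation $\equiv_k$ is preserved because labels in $R(p)$ are at most $\ell(p)$. The last claim holds because the root of $T_i$ is assigned to the root of $T_j$.

(2) The set $R(p)$ contains every node $s'$ with $\ell(s')\preceq\ell(p)$ extending one of its members. It is thus the union, over $s\in R(p)$, of the sets assigned to the root by the transfer from the subtree at $s$ to the subtree at $p$. The recursive clause for $R$ commutes with unions, which gives the formula. Hence $H(a)_p$ depends only on $\ell(p)$ and on the set of pairs $(\ell(s),a_s)$ with $s\in R(p)$. Rationality follows.

(3) Let $s\in R(p)\cap Z_g(a)$, and let $p'$ be $p$ or an ancestor of $p$. Then $s$ extends some $s'\in R(p')$, and $s'$ is $g$-good. So $g\preceq\ell(s')\preceq\ell(p')$, and some $s''\notin a$ with label $g$ extends $s'$. Let $p''$ be $p'$ if $\ell(p')=g$, and the $g$-guard of $p'$ otherwise. Then $s''\in R(p'')$, so $p''\notin H(a)$. Thus $p'$ is $g$-good for $H(a)$.
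\end{proof}

\subsection{The semilattice and its operators}
We do not use all rational markings, but only those built in finitely many stages.

\begin{defi}
We define sets $P^n_j$ of markings of $T_j$ by induction on $n$.
\begin{itemize}
\item Let $P^0_j=\{1\}$.
\item An \alert{$n$-block} is a rational marking $a$ for which there is $g\in J$ such that $a_s\in P^n_{\ell(s)}$ for all $s\notin Z_g(a)$.
\item Let $P_j^{n+1}$ consist of all finite meets of $n$-blocks on $T_j$.
\end{itemize}
Finally, let $P_j=\bigcup_nP^n_j$.
\end{defi}

By induction on $n$, the family $P^n$ is closed under finite meets and under the maps $a\mapsto a_s$, and it is contained in $P^{n+1}$. Indeed, if $a$ is an $n$-block for $g$, then $a_s$ is an $n$-block when $s\in Z_g(a)$, and lies in $P^n$ otherwise.

\begin{lem}\label{lem:closed}
For $i\preceq j$, the map $H$ sends $P^n_i$ into $P^n_j$.
\end{lem}
\begin{proof}
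We proceed by induction on $n$, the case $n=0$ being clear. Since $H$ preserves meets, it suffices to show that it sends an $n$-block $a$, say for $g$, to an $n$-block. Let $p\notin Z_g(H(a))$. By Lemma~\ref{lem:transfer}\eqref{it:Z}, we have $a_s\in P^n$ for all $s\in R(p)$. By Lemma~\ref{lem:transfer}\eqref{it:sub} and rationality, $H(a)_p$ is a finite meet of markings $H(a_s)$. These lie in $P^n$ by induction hypothesis.
\end{proof}

\begin{defi}
A map $P_i\to P_j$ is \alert{admissible} if it preserves $\wedge$ and each $\equiv_k$. Let $P=\prod_{j\in J}P_j$. For each admissible $f\colon P_i\to P_j$, we equip $P$ with the operator which applies $f$ to the $i$th coordinate, puts the result in the $j$th coordinate, and puts $1$ elsewhere.
\end{defi}

Identity maps are admissible, and any element of $P$ is the meet of its images under the corresponding operators. A congruence $\Theta$ of $P$ thus amounts to a family of semilattice congruences on the $P_j$ which is preserved by all admissible maps. We denote each of them by $\Theta$. Each $\equiv_k$ is such a congruence. The maps $a\mapsto a_s$ and $H_{ij}$ are admissible.

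The following lemma is the only place where we need semidistributivity.

\begin{lem}\label{lem:separate}
If $j\in J$, $m\in K$, and $j\not\le m$, then some $t\in P_j$ satisfies $t\ne1$ and $t\equiv_m1$.
\end{lem}
\begin{proof}
We proceed by descending induction on $m$, for all $j$ at once. We may assume that $m$ is maximal with $j\not\le m$. Then $m^*=m\vee j$ is the unique upper cover of $m$.

Let $Y=\{x\in K\mid x\le m^*,\ x\not\le m\}$. Each $x\in Y$ satisfies $m\vee x=m^*$. By join-semidistributivity, $Y$ has a least element $g$, which is then join-irreducible.

We claim that $g\preceq h$ for all $h\in Y\cap J$. We know that $g\le h$. If $h\ne g$, then $\{m,g\}$ is a non-trivial cover of $h$. A minimal cover refining it has a member which is not below $m$. This member is below $g$ and lies in $Y$, so it is $g$. Hence $h\D g$, and $r(g)\le r(h)$.

It follows that each group $C$ of $g$ has a member $h_C\not\le m^*$. Otherwise, as $g\not\le m$, some $h\in C$ would lie in $Y$, so that $g\preceq h$. This is impossible for both kinds of groups.

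By induction hypothesis, choose $t_C\in P_{h_C}$ with $t_C\neq1$ and $t_C\equiv_{m^*}1$. Define a marking $t_0$ of $T_g$ by leaving the root unmarked, placing $t_C$ at the child $h_C$ of each group $C$, and placing $1$ at all other children. The root lies in $Z_g(t_0)$, so $t_0$ is an $n$-block for large $n$. As $g\not\le m$, we have $t_0\equiv_m1$. Finally, $g\preceq j$, and we take $t=H_{gj}(t_0)$.
\end{proof}

\subsection{Computing the congruences}
Fix a congruence $\Theta$ of $P$. Let $\Sat(\Theta)$ be the set of $j\in J$ such that the $\Theta$-class of $1$ in $P_j$ is $\{1\}$. Put $k=\bigvee\Sat(\Theta)$. We want to prove that $\Theta$ is $\equiv_k$.

\begin{lem}\label{lem:sat}
We have $\Sat(\Theta)=\{j\in J\mid j\le k\}$, and $\Theta$ is contained in $\equiv_k$.
\end{lem}
\begin{proof}
We first show that $\Sat(\Theta)$ is downward closed in $J$. Let $i<j$, and let $t\in P_i$ satisfy $t\ne1$ and $t\mathrel\Theta1$. If $r(i)\le r(j)$, put $t'=H_{ij}(t)$. Otherwise $\{j\}$ is a group of $i$, and we put $t'=t_s$ for the corresponding child $s$ of the root. In both cases $t'\in P_j$, $t'\neq1$, and $t'\mathrel\Theta1$.

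Now let $j\le k$. If $j$ is below a member of $\Sat(\Theta)$, then it belongs to $\Sat(\Theta)$. Otherwise, $j$ has a minimal cover $C$ refining $\Sat(\Theta)$, and then $C\subseteq\Sat(\Theta)$. If $t\mathrel\Theta1$ in $P_j$, then $t_s\mathrel\Theta1$, hence $t_s=1$, for each child $s$ of the root in the group $C$. By (M2), $t=1$.

Finally, if $a\mathrel\Theta b$ and $\ell(s)\le k$, then $a_s\mathrel\Theta b_s$. So $a_s=1$ iff $b_s=1$.
\end{proof}

\begin{lem}\label{lem:main}
Let $a,b\in P_j$. If every node of $a$ with label at most $k$ is in $b$, then $a\mathrel\Theta a\wedge b$.
\end{lem}
\begin{proof}
We prove this for $b\in P^n_j$ by induction on $n$, for all $j$ and $a$. The case $n=0$ is trivial. If the claim holds for $b_1$ and $b_2$, then it holds for $b_1\wedge b_2$. So, for the induction step, let $b$ be an $n$-block for $g$, and put $Z=Z_g(b)$. If $Z$ is empty, then $b\in P^n_j$ and we are done. Otherwise, $Z$ contains the root and $g\preceq j$.

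\emph{We may assume that $Z\subseteq Z_g(a)$.} If $g\le k$, this already holds, because nodes with label $g$ outside $b$ are outside $a$.

If $g\not\le k$, then by Lemma~\ref{lem:sat} some $t\in P_g$ satisfies $t\ne1$ and $t\mathrel\Theta1$. The root of $T_g$ belongs to $Z_g(t)$. It also belongs to $R(p)$ for each $p\in Z$, since all labels on the path to $p$ are $\succeq g$. By Lemma~\ref{lem:transfer}\eqref{it:Z}, $Z\subseteq Z_g(H_{gj}(t))$. We may therefore replace $a$ by $a\wedge H_{gj}(t)$, which is smaller than $a$ and $\Theta$-equivalent to it.

\emph{We now compare $a$ and $b$ outside $Z$.} Call a node a frontier node if it is not in $Z$ but its parent is. Each node outside $Z$ extends a unique frontier node. By rationality, the triples $(\ell(s),a_s,b_s)$ at frontier nodes $s$ take finitely many values, say $(i_1,a_1,b_1),\dots,(i_q,a_q,b_q)$. For each $l$, we have $b_l\in P^n$, so the induction hypothesis gives
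\begin{equation}\label{eq:frontier}
a_l\mathrel\Theta a_l\wedge b_l.
\end{equation}

Given $x_l\in P_{i_l}$ for each $l$, let $G=G(x_1,\dots,x_q)$ be the set of nodes which avoids $Z$ and restricts to $a_l\wedge x_l$ at each frontier node of the $l$th kind. We check that $G\in P_j$.
\begin{itemize}
\item It is a marking. Only (M2) at nodes of $Z$ needs checking, and it holds because $G\subseteq a$ and $a$ avoids $Z$.
\item It is rational. For $s\in Z$, the marking $G_s$ is determined by $(\ell(s),a_s,b_s)$. For $s\notin Z$, it is a subtree of some $a_l\wedge x_l$.
\item It is an $n'$-block for large $n'$. Indeed, $Z\subseteq Z_g(a)\subseteq Z_g(G)$, and the finitely many markings $a_l\wedge x_l$ lie in a common $P^{n'}$.
\end{itemize}
The map $G$ is clearly admissible in each argument. Changing one argument at a time by~\eqref{eq:frontier}, we obtain
\[
a=G(a_1,\dots,a_q)\mathrel\Theta G(a_1\wedge b_1,\dots,a_q\wedge b_q)=a\wedge b.\qedhere
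\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
If $a\equiv_kb$, then Lemma~\ref{lem:main} gives $a\mathrel\Theta a\wedge b\mathrel\Theta b$. With Lemma~\ref{lem:sat}, this shows that every congruence of $P$ has the form $\equiv_k$. By Lemma~\ref{lem:separate}, we have $\Sat(\equiv_k)=\{j\in J\mid j\le k\}$ for every $k\in K$. So $k\mapsto{\equiv_k}$ and $\Theta\mapsto\bigvee\Sat(\Theta)$ are mutually inverse. Both reverse the order, so $\Con P$ is dual to $K$.

Assume now that $r$ is a stratification. The empty set is a rational marking of each $T_j$, because groups are non-empty. We prove that it belongs to $P_j$, by induction on $r(j)$. Let $g\in J$ be a lower bound of the level of $j$ with $r(g)\le r(j)$. Then $g\preceq i$ for each $i$ in this level. A node with such a label either has label $g$ or has a $g$-guard, and the labels of its ancestors are in the same level. So all these nodes lie in $Z_g(\emptyset)$. All other nodes have labels of smaller rank, to which the induction hypothesis applies. Hence $\emptyset$ is an $n$-block for large $n$, and $P$ is bounded.
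\end{proof}

\section{From semilattices with operators to equational theories}\label{s:theories}
In this section, we prove the following result, with no finiteness assumption.

\begin{thm}\label{thm:theories}
For any bounded semilattice with operators $(P,F)$, there is a variety of semilattices with operators whose lattice of equational theories is isomorphic to $\Con(P,F)$.
\end{thm}

The aim is to make every equation equivalent to a set of equations between constants. We first achieve this for the equations of one signature, by enlarging that signature. We then iterate.

\subsection{Turning variables into constants}
Consider the signature with $\wedge$, a constant for each element of $P$, and a unary symbol for each member of $F$. Let $E(P,F)$ consist of:
\begin{itemize}
\item the semilattice laws, together with $x\wedge0=0$ and $x\wedge1=x$;
\item the laws $f(x\wedge y)=f(x)\wedge f(y)$, for $f\in F$;
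\item all variable-free equations true in $P$.
\end{itemize}
Let $F^*$ be the set of words over $F$, with empty word $\varepsilon$, and put $I=F^*\times\N$. Modulo $E(P,F)$, every term has the form
\begin{equation}\label{eq:nf}
c\wedge\bigwedge_{(w,n)\in U}w(v(n)),\qquad c\in P,\quad U\subseteq I\text{ finite}.
\end{equation}

We describe the De Bruijn monad of this theory concretely. Let $Q$ be the set of maps $I\cup\{\infty\}\to P$, with pointwise meets. For $f\in F$ and $a\in Q$, put
\[
(fa)(fw,n)=f(a(w,n)),\qquad (fa)(i)=f(a(\infty))\ \text{ at all other indices } i.
\]
Interpreting the elements of $P$ as constant maps, we obtain a model of $E(P,F)$ containing $P$.

Let $\xi_n\in Q$ take the value $0$ at $(\varepsilon,n)$, and $1$ elsewhere. By induction on $w$, the map $w(\xi_n)$ takes the value $w(0)$ at $(w,n)$, and $w(1)$ elsewhere. For a term $u$, let $\hat u\in Q$ be its value under $v(n)\mapsto\xi_n$.

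\begin{lem}\label{lem:ground}
Any equation $u=u'$ follows from $E(P,F)$ and the equations between constants $\hat u(i)=\hat u'(i)$, for $i\in I\cup\{\infty\}$.
\end{lem}
\begin{proof}
Write $u$ and $u'$ as in~\eqref{eq:nf}, with data $(c,U)$ and $(c',U')$. By symmetry, it suffices to derive $u\le u'$, which we do one factor of $u'$ at a time.

The constant $p=\hat u(\infty)$ is the value of $u$ when all variables are set to $1$. So $u\le p$ by monotonicity. The equation at $\infty$ gives $p\le c'$. Factors indexed by $U\cap U'$ are trivially above $u$. Finally, let $i=(w,n)\in U'\setminus U$. Then $\hat u(i)=p$ and $\hat u'(i)\le w(0)$, so the equation at $i$ gives
\[
u\le p\le w(0)\le w(v(n)).\qedhere
\]
\end{proof}

In particular, the subalgebra $P^+=\{\hat u\mid u\text{ a term}\}$ of $Q$ is the carrier of the De Bruijn monad of $E(P,F)$. It is a bounded semilattice. For each $i\in I\cup\{\infty\}$, evaluation at $i$ gives a meet-preserving map $\pi_i\colon P^+\to P\subseteq P^+$. Let $F^+$ consist of $F$ and these new operators.

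\begin{lem}\label{lem:plus}
Restriction is an isomorphism $\Con(P^+,F^+)\to\Con(P,F)$.
\end{lem}
\begin{proof}
For $\theta\in\Con(P,F)$, let $\theta^+$ relate two maps when they are pointwise related by $\theta$. This is a congruence of $(P^+,F^+)$ restricting to $\theta$.

Let $\Theta$ be any congruence restricting to $\theta$. The operators $\pi_i$ give $\Theta\subseteq\theta^+$. Conversely, $P^+/\Theta$ satisfies $E(P,F)$ and identifies $\theta$-related constants, so Lemma~\ref{lem:ground} gives $\theta^+\subseteq\Theta$. Thus restriction and $\theta\mapsto\theta^+$ are mutually inverse, and both are monotone.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:theories}]
Put $(P_0,F_0)=(P,F)$ and $(P_{m+1},F_{m+1})=(P_m^+,F_m^+)$. Each operator is extended at all later stages, so the union $(P_\infty,F_\infty)$ is a bounded semilattice with operators. A congruence of the union is a compatible family of congruences of the stages. By Lemma~\ref{lem:plus}, we get $\Con(P_\infty,F_\infty)\cong\Con(P,F)$.

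Let $\V$ be the variety defined by $E(P_\infty,F_\infty)$. Any equation $u=u'$ uses only symbols from some stage $m$. Substituting the constants $\xi_n\in P_{m+1}$ for its variables and applying the operators $\pi_i\in F_{m+1}$, we derive from it all the equations $\hat u(i)=\hat u'(i)$. By Lemma~\ref{lem:ground}, these imply $u=u'$ in return.

Every theory extending that of $\V$ is therefore generated by its restriction to constants, which is a congruence of $(P_\infty,F_\infty)$. Every congruence $\theta$ arises in this way: it is the restriction of the theory of $P_\infty/\theta$. So restriction to constants is an order isomorphism onto $\Con(P_\infty,F_\infty)$.
\end{proof}

\section{The characterisation}\label{s:main}
In this section, we combine the previous results and draw some consequences.

\subsection{Varieties}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication \eqref{it:any}$\Rightarrow$\eqref{it:strat} is Theorem~\ref{thm:necessity}, and \eqref{it:strat}$\Rightarrow$\eqref{it:slo} follows from Theorems~\ref{thm:trees} and~\ref{thm:theories}.

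The congruence lattice of a semilattice is meet-semidistributive~\cite{Papert}, and adding operators only passes to a sublattice. This gives \eqref{it:slo}$\Rightarrow$\eqref{it:sd}.

The lattice of equational theories is a sublattice of the congruence lattice of the free algebra on $\N$. This gives \eqref{it:sd}$\Rightarrow$\eqref{it:any}.

Finally, join-semidistributivity can be checked in polynomial time, so the last claim follows from Proposition~\ref{prop:poly}.
\end{proof}

\begin{exa}
By Example~\ref{ex:lb}, every finite lower bounded lattice is a subvariety lattice. So is the first lattice of Example~\ref{ex:cycle}, which is not lower bounded. The second lattice of that example, and the lattice of Example~\ref{ex:co4}, are not subvariety lattices of any variety, although their duals satisfy the zipper condition.
\end{exa}

\begin{cor}\label{cor:con}
A finite lattice is the congruence lattice of a semilattice with operators iff it is meet-semidistributive. It is the congruence lattice of a bounded one iff, in addition, its dual admits a stratification.
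\end{cor}
\begin{proof}
Sufficiency is Theorem~\ref{thm:trees}. Necessity follows from~\cite{Papert} and, in the bounded case, from Theorems~\ref{thm:theories} and~\ref{thm:necessity}.
\end{proof}

\subsection{Application: lattices of quasivarieties}
We use two standard facts~\cite{Gorbunov}. Lattices of subquasivarieties are join-semidistributive. Moreover, each member of a finite join of quasivarieties is a subdirect product of members of the joinands.

\begin{cor}\label{cor:quasi}
If the lattice $K$ of subquasivarieties of a quasivariety of algebras is finite, then it is a subvariety lattice.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to find a stratification. Let $\Id(j)$ be the set of identities of $j\in J$. Choose $r$ such that $r(h)=r(j)$ iff $\Id(h)=\Id(j)$, and $r(h)<r(j)$ whenever $\Id(j)\subsetneq\Id(h)$.

Let $C$ be a minimal cover of $j$, and let $x\in K$ be the largest subquasivariety satisfying $\Id(j)$. Each algebra in $j$ is a subdirect product of algebras from the members of $C$. The factors are quotients of it, so they satisfy $\Id(j)$. Hence $\{h\wedge x\mid h\in C\}$ is a cover of $j$ refining $C$, and therefore contains $C$. So each $h\in C$ is below $x$, i.e., $\Id(j)\subseteq\Id(h)$. Thus $r$ is a ranking.

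All members of the level of $j$ have the same free algebra on $\N$. This algebra is non-trivial and belongs to each of them. Let $g\in J$ be below the quasivariety that it generates. Then $g$ is a lower bound of the level, and $\Id(j)\subseteq\Id(g)$, so $r(g)\le r(j)$.
\end{proof}

\section{Conclusion}\label{s:conclusion}
We have solved the finite Birkhoff--Maltsev problem for congruence meet-semidistributive varieties, by a criterion that is decidable in polynomial time. The same criterion tells which finite join-semidistributive lattices are subvariety lattices of arbitrary varieties.

Free algebras served in both directions.
\begin{itemize}
\item Their elements act on their fully invariant congruences, and this action stratifies every finite subvariety lattice.
\item Their carriers can be turned into constants, and iterating this makes every bounded semilattice with operators yield a lattice of theories.
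\end{itemize}

Beyond join-semidistributive lattices, stratifications remain necessary, but we do not claim that they suffice. Our varieties also use infinitely many operation symbols, and we have not determined when a finite signature would do.

\end{document}
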